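\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Bil}{Bil}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\calo}{\mathcal O}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
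\newtheorem{stand}[theorem]{Standing Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Cellularity of the Hecke algebras of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C08; Secondary: 16S35, 16G30, 20F55}
\keywords{Cellular algebra, cyclotomic Hecke algebra, skew group ring,
duality, Category $\calo$}

\begin{abstract}
The Hecke algebras of finite Coxeter groups and of the groups $G(r,1,n)$
are cellular. We determine how far this extends across the infinite
series of complex reflection groups: for $n\geq3$, a split cyclotomic
Hecke algebra of type $G(r,p,n)$ with $q\neq1$ is cellular over
$\C[v^{\pm1}]$ if and only if $\gcd(p,n)\leq2$.

Necessity comes from Clifford theory. The natural duality on a skew group
ring permutes the simple modules, and a cross-ratio shows that no other
anti-involution can undo this permutation. Unless $n$ is $4$ or a prime,
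cellularity already fails over fields. Sufficiency comes from the Category
$\calo$ of the rational Cherednik algebra and a gluing argument. It
applies to all involutory reflection groups, among them the nineteen
exceptional groups of rank two.
\end{abstract}
\maketitle

\section{Introduction}

This article asks whether the Hecke algebra of a complex reflection group
has a cellular basis. The answer depends on the group, and it is negative
in quite small cases. Here is a sample, proved in \S\ref{Sfinal}.

\begin{prop}\label{Pexample}
The Hecke algebra of $G(3,3,3)$ over $\C[q^{\pm1}]$ is not cellular with
respect to any anti-involution. Neither is the complex Hecke algebra of
$G(3,3,6)$ at a primitive sixth root of unity.
\end{prop}

Graham and Lehrer \cite{GL} introduced cellular algebras, and proved that
the Ariki--Koike algebras, which are the Hecke algebras of type
$G(r,1,n)$, are cellular. Geck \cite{Ge} did the same for the
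one-parameter Hecke algebras of all finite Coxeter groups, over Laurent
polynomial rings in which the bad primes are invertible. This leaves the
question for the remaining Hecke algebras of Brou\'e, Malle and Rouquier
\cite{BMR}, and in the first place for the series $G(r,p,n)$.

Several results point towards a positive answer. Chlouveraki, Gordon and
Griffeth \cite{CGG} obtained substitutes for cell modules from Cherednik
algebras. Bellamy and Thiel \cite{BT} constructed standard bases, a
weakening of cellular bases, for all these Hecke algebras over $\C$; their
bases are cellular for real groups. Over a field, Rostam \cite{Ros} proved
cellularity in type $G(r,p,n)$ when $p$ and $n$ are coprime. In some other
cases he excluded cellular bases that are adapted to a given basis of the
Ariki--Koike algebra. The strongest general result is that of Hu, Mathas
and Rostam \cite{HMR}: over a field, the algebras of type $G(r,p,n)$ are
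graded \emph{skew} cellular, and they are cellular if $p=2$. (See
\cite{HW} for subsequent work.) In a skew cellular algebra, the
anti-involution is allowed to permute the cells. To our knowledge, it has
remained open whether this permutation can be avoided by choosing another
basis and another anti-involution.\medskip

Our approach comes from Khare's work \cite{Kh} on the Category $\calo$
over a skew group ring $A\rtimes\G$. There, an anti-involution of $A$ is
extended by $\gamma\mapsto\gamma^{-1}$, and simple modules are described
by Clifford theory in terms of $\G$-orbits of weights. The resulting
duality $F$ may move the simple modules of $A\rtimes\G$, although it fixes
those of $A$. We apply this idea to the Ariki--Koike algebra $\HH$, with
$\G$ cyclic of order $p$. Then $\HH\rtimes\G$ is a matrix algebra over the
Hecke algebra of $G(r,p,n)$. Given a discrete valuation ring $O$ with
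residue field $\Bbbk$, we thus have four algebras:
\[
\begin{CD}
\HH_O @>\rtimes>> \HH_O\rtimes\G\\
@VVV @VVV\\
\HH_\Bbbk @>\rtimes>> \HH_\Bbbk\rtimes\G
\end{CD}
\]
We compute on the left, and draw conclusions on the right. These algebras
do not satisfy the axioms of \cite{Kh}, so we use the method of that paper
rather than its theorems.

Our aim is twofold. (a) If $\gcd(p,n)\geq3$, we attach to certain simple
modules points of a projective line, on which $F$ acts by a permutation
that is not projective. This rules out every anti-involution at once.
(b) If $\gcd(p,n)\leq2$, the Category $\calo$ of the rational Cherednik
algebra has a duality that fixes each simple object. Following
\cite{AST,BT}, this gives a cellular structure near each value of $v$. We
then glue these local structures.

\section{Setups - cellular algebras and Hecke algebras}

All algebras, other than affine Hecke algebras and Cherednik algebras, are
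free of finite rank over the ground ring. Anti-automorphisms are linear
over the ground ring.

\subsection{The main definitions}

``Cellular" is meant in the sense of \cite{GL}. We use the following
basis-free form (cf.~\cite{KX}).

\begin{definition}
Let $A$ be an $R$-algebra with an anti-involution $\iota$. A \emph{cell
chain} is a chain $0=J_0\subset\dots\subset J_N=A$ of $\iota$-stable
ideals, with isomorphisms of left $A$-modules $J_i/J_{i-1}\cong
C_i\otimes_RC_i$ that turn $\iota$ into the flip. Here the \emph{cell
module} $C_i$ is an $R$-free $A$-module, and $A$ acts on the first factor.
\end{definition}

A cellular algebra has a cell chain. The converse holds if $2\in
R^\times$: lift the product bases of the layers to elements $c_{st}$, and
replace these by $\frac12(c_{st}+\iota(c_{ts}))$. Cellularity is preserved
by base change, and by passing to matrix algebras.

Over a field, we say that an anti-automorphism \emph{preserves simples}
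if it stabilizes the annihilator of each simple module. A cellular
anti-involution preserves simples, because each simple module carries a
nondegenerate contravariant form \cite[\S\S2--3]{GL}. If a cellular
algebra is semisimple, its nonzero cell modules are its simple modules,
each listed once \cite[Theorem 3.8]{GL}.

\begin{lemma}\label{Lidem}
Let $A$ be an algebra over a field or a complete discrete valuation ring,
and $\iota$ an anti-automorphism that preserves simples over the residue
field. Then $\iota(e)$ is conjugate to $e$ for each idempotent $e\in A$.
\end{lemma}

\begin{proof}
The map $\iota$ induces an anti-automorphism of each simple factor of
$A/\mathrm{rad}\,A$. Hence $e$ and $\iota(e)$ have the same rank in each
factor, and these ranks determine an idempotent up to conjugacy.
\end{proof}

Let $W\subset GL(\mathfrak h)$ be a complex reflection group. For each
reflecting hyperplane $H$, let $e_H$ be the order of its pointwise
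stabilizer, and choose units $q_{H,j}\in R$, $0\leq j<e_H$, that depend
only on $j$ and the orbit of $H$. The \emph{Hecke algebra} $\HH_R(W)$ is
the quotient of the group algebra of the braid group by the relations
$\prod_j(T_H-q_{H,j})=0$ on the generators of the monodromy \cite{BMR}.
It is unchanged if the parameters of one orbit are multiplied by a common
unit. If $R$ is a $\C$-algebra, it is free of rank $|W|$ (see \cite{Et}).

\begin{definition}\hfill
\begin{enumerate}
\item $\HH_R(W)$ is \emph{cyclotomic} if $R=\C[v^{\pm1}]$ and
$q_{H,j}=e^{2\pi ij/e_H}v^{m_{H,j}}$ with $m_{H,j}\in\Z$. It specializes
to $\C W$ at $v=1$, so it is semisimple over $\C(v)$. It is \emph{split}
if $\C(v)$ is a splitting field. This can always be arranged by adjoining
a root of $v$ \cite{Ma}.

\item $W$ is \emph{involutory} if it has an anti-involution $w\mapsto
w^T$, such that each irreducible complex representation carries a
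nondegenerate symmetric bilinear form with $(wx,y)=(x,w^Ty)$.
\end{enumerate}
\end{definition}

\noindent By the twisted Frobenius--Schur theorem \cite{BG}, the last
condition is equivalent to
\begin{equation}\label{Ecount}
\#\{w\in W:w^T=w\}=\sum_{\chi\in\Irr W}\chi(1).
\end{equation}
It implies that $w^T$ is conjugate to $w$ for all $w$. The terminology
is adapted from \cite{Ca}.

\subsection{The case of $G(r,p,n)$}

Let $r=pd$ and $n\geq3$. Suppose $R$ is a domain in which $p$ is
invertible, and whose group $\G$ of $p$th roots of unity has order $p$.
Given $q,u_1,\dots,u_d\in R^\times$, the \emph{Ariki--Koike algebra} $\HH$
\cite{AK} has generators $T_0,\dots,T_{n-1}$, subject to the braid
relations of type $B_n$ and
\[
\prod_{j=1}^d(T_0^p-u_j^p)=0,\qquad (T_s-q)(T_s+1)=0\quad(s\geq1).
\]
Let $\gamma\in\G$ act by $T_0\mapsto\gamma^{-1}T_0$, fixing the other
generators. Then $\HH^\G$ is the Hecke algebra of $G(r,p,n)$
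\cite{Ar,BMR,RR}. Its parameters are $q,-1$ on the non-coordinate
hyperplanes, and $u_1^p,\dots,u_d^p$ on the coordinate hyperplanes (if
$d>1$). We use the letter $q$ in this sense for every Hecke algebra of
$G(r,p,n)$. In the cyclotomic case, $q$ is a power of $v$.

\subsection{Examples}\label{Sexamples}
The following groups are involutory.
\begin{enumerate}
\item Finite Coxeter groups, with $w^T=w^{-1}$.

\item The groups $G(r,p,n)$ with $\gcd(p,n)\leq2$. Indeed, Caselli
\cite{Ca} proved that matrix transposition satisfies \eqref{Ecount} in
exactly these cases.

\item The exceptional groups $G_4,\dots,G_{22}$ of rank two. For such a
group, $ZW=Z\Pi$, where $Z$ is a finite group of scalars and $\Pi\subset
SU(2)$ is binary tetrahedral, octahedral or icosahedral. Choose an element
$j$ of order $4$. Take it in $\Pi$ in the last two cases, and in the
binary octahedral group but outside $\Pi$ in the first. Put
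$w^T=jw^{-1}j^{-1}$ on $\Pi$. Then $w^T=w$ if and only if $wj$ has order
$4$, and both sides of \eqref{Ecount} for $\Pi$ equal $12$, $18$, $30$
respectively. Extend $T$ by the identity on $Z$. Irreducible
representations of $Z\Pi$ stay irreducible on $\Pi$, so they carry the
required forms. In particular $T$ preserves conjugacy classes, and hence
the normal subgroup $W$. Finally, each irreducible representation of $W$
extends to $ZW$.
\end{enumerate}

\section{Summary of results}

The main result is the following classification.

\begin{theorem}\label{Tmain}
Let $W=G(r,p,n)$ with $n\geq3$. The following are equivalent:
\begin{enumerate}
\item $\gcd(p,n)\leq2$.
\item Every split cyclotomic Hecke algebra of $W$ is cellular.
\item Some cyclotomic Hecke algebra of $W$ with $q\neq1$ is cellular.
\end{enumerate}
\end{theorem}

\noindent Thus if $\gcd(p,n)\geq3$, the generic Hecke algebra is not
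cellular, even after extending scalars to $\C$ and adjoining roots of the
parameters. Both directions hold in greater generality.

\begin{theorem}\label{Tdvr}
Let $O$ be a complete discrete valuation ring that contains $1/p$ and a
primitive $p$th root of unity. Suppose $q\in O$ is not a root of unity,
but its residue has order $n$. If $\gcd(p,n)\geq3$, then $\HH^\G$ is not
cellular over $O$, for any $u_1,\dots,u_d\in O^\times$.
\end{theorem}

\begin{theorem}\label{Tfield}
Let $\Bbbk$ be a field containing a primitive $p$th root of unity, and let
$q\in\Bbbk^\times$ have order $n$. Suppose $p$ and $n$ have a common
divisor $\ell$ with $3\leq\ell<n$. Then for any
$u_1,\dots,u_d\in\Bbbk^\times$, no anti-automorphism of $\HH^\G$ preserves
simples. In particular, $\HH^\G$ is not cellular.
\end{theorem}

\begin{cor}\label{Cduality}
For $p,n$ as in Theorem \ref{Tfield}, consider the complex rational
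Cherednik algebra of $G(r,p,n)$, at a parameter for which $q$ has order
$n$. Its Category $\calo$ has no $\C$-linear duality that fixes every
simple object.
\end{cor}

\begin{theorem}\label{Tpositive}
If $W$ is an involutory complex reflection group, then every split
cyclotomic Hecke algebra of $W$ is cellular over $\C[v^{\pm1}]$. Moreover,
$\HH_\C(W)$ is cellular for all parameters.
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Theorem \ref{Tpositive} covers the groups $G(r,p,n)$ with $n\leq2$.
Its second sentence is a mild extension of \cite{BT}; the new point is the
first.

\item If $\gcd(p,n)\geq3$, then a divisor $\ell$ as in Theorem
\ref{Tfield} exists, except when $n$ divides $p$ and is $4$ or an odd
prime. Theorems \ref{Tmain} and \ref{Tdvr} do apply in those cases, but we
do not decide there whether the specializations to fields are cellular.
Nor do we treat the non-real exceptional groups of rank at least three.
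\end{enumerate}
\end{remark}

\noindent Theorems \ref{Tdvr} and \ref{Tfield} are proved in Sections
\ref{Sdvr} and \ref{Sfield}, and the remaining statements in
\S\ref{Sfinal}.

\section{The skew group ring}\label{Sskew}

\begin{stand}\label{St}
In Sections \ref{Sskew}--\ref{Sfield}, the ground ring $O$ is a field or a
complete discrete valuation ring, with residue field $\Bbbk$ and fraction
field $K$. It contains $1/p$ and a primitive $p$th root of unity, and the
residue of $q$ has order $n$. We fix a common divisor $\ell\geq3$ of $p$
and $n$. Rescaling $T_0$, we assume that $u_1=1$.
\end{stand}

Put $A=\HH\rtimes\G$ and $m=n/\ell$. Let $\omega\in\G$ be the element of
order $\ell$ that is congruent to $q^m$.

The $p$ primitive idempotents of $O\G$ are permuted cyclically under
conjugation by $T_0$, and the corner of $A$ at the averaging idempotent is
$\HH^\G$. Hence $A\cong M_p(\HH^\G)$ (compare \cite{RR,LW}). So if
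$\HH^\G$ is cellular, or has an anti-automorphism that preserves simples,
then the same is true of $A$. We therefore work with $A$.

\subsection{Weights and intertwiners}

Put $X_1=T_0$ and $X_{s+1}=q^{-1}T_sX_sT_s$. This presents $\HH$ as a
quotient of the affine Hecke algebra of $GL_n$. The $X_s^{\pm1}$ generate
a commutative subalgebra $\XX\subset\HH$. With $z_s=X_s/X_{s+1}$, define
\[ \Phi_s=T_s(1-z_s)-(q-1)\qquad(1\leq s<n). \]
These are the usual intertwiners \cite[\S5]{Lu}. They are $\G$-invariant
and satisfy the braid relations, so $\Phi_w$ is defined for $w\in S_n$.
For each Laurent polynomial $P$ in the $X_s$,
\begin{equation}\label{Ephi}
\Phi_wP=w(P)\Phi_w,\qquad \Phi_s^2=(1-qz_s)(1-qz_s^{-1}).
\end{equation}

\begin{definition}\hfill
\begin{enumerate}
\item An \emph{ordering} is a sequence $\bt=(t_1,\dots,t_n)$ that lists
each element of $\Z/n$ once. We write $\bt+k$ for $(t_1+k,\dots,t_n+k)$.

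\item View $\Z/n$ as a cycle, whose \emph{edge} $x$ joins $x-1$ to $x$.
This edge is \emph{backward} in $\bt$ if $x$ precedes $x-1$, and
\emph{forward} otherwise. Let $B(\bt)\subset\Z/n$ be the set of backward
edges.

\item The ring $\XX$ is a product of local rings. Let $e(\bt)$ be the
identity of the factor in which $X_s\equiv q^{t_s}$ for all $s$, or zero
if there is no such factor.

\item Put $\psi_{\bs,\bt}=\Phi_we(\bt)\in e(\bs)\HH e(\bt)$, where $w$ is
the permutation of positions taking $\bt$ to $\bs$.
\end{enumerate}
\end{definition}

Clearly $B(\bt+k)=B(\bt)+k$. Each proper nonempty subset of $\Z/n$ defines
an acyclic orientation of the cycle, so it is of the form $B(\bt)$. Note
also that
\begin{equation}\label{Efirst}
t_1\in B(\bt),\qquad t_1+1\notin B(\bt).
\end{equation}

Let $G\subset\Z/n$ be the subgroup of order $\gcd(p,n)$, and let
$E=m\Z/n\Z\subset G$. For $k\in G$, let $\tau_k\in A$ be the group element
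given by the root of unity congruent to $q^k$. It multiplies eigenvalues
of the $X_s$ by that root of unity, so $\tau_ke(\bt)=e(\bt+k)\tau_k$. Put
$\tau=\tau_m$.

\begin{lemma}\label{Lspan}
Let $\bs,\bt,\bu$ be orderings.
\begin{enumerate}
\item $e(\bs)\HH e(\bt)=\XX\psi_{\bs,\bt}$, and
$e(\bs)Ae(\bt)=\sum_{k\in G}\XX\,\psi_{\bs,\bt+k}\tau_k$.

\item If $B(\bu)\subset B(\bs)\subset B(\bt)$, then
$\psi_{\bu,\bs}\psi_{\bs,\bt}\in\XX^\times\psi_{\bu,\bt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entries of an ordering are distinct, so $1-z_s$ is invertible in
$\XX e(\bt)$, and $T_se(\bt)=(\Phi_s+q-1)(1-z_s)^{-1}e(\bt)$. Together
with \eqref{Ephi}, this shows that $\sum_w\XX\Phi_we(\bt)$ is a left
ideal. It thus equals $\HH e(\bt)$, which gives the first formula. The
elements of $\G$ other than the $\tau_k$ move the residues of the $X_s$
out of the group of $n$th roots of unity. Since $\HH$ only permutes these
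residues, such elements contribute nothing to the second formula.

(2) By \eqref{Ephi}, the product is $\psi_{\bu,\bt}$ times one factor
$(1-qz)(1-qz^{-1})$ for each pair $x,y\in\Z/n$ that is interchanged twice,
where $z\equiv q^{x-y}$. By hypothesis, no such pair is an edge. So all
these factors are invertible.
\end{proof}

\subsection{A family of modules}

Choose $\xi_x\in O$ for $x\in\Z/n$, with $\xi_x\equiv q^x$. Let $M(\xi)$
be the $K$-vector space with basis $v_\bt$ indexed by all orderings, and
put
\[
X_sv_\bt=\xi_{t_s}v_\bt,\qquad
T_sv_\bt=\frac{q-1}{1-z}\,v_\bt+\frac{1-qz}{1-z}\,v_{\bt'}\quad(s\geq1).
\]
Here $z=\xi_{t_s}/\xi_{t_{s+1}}$, and $\bt'$ is $\bt$ with its $s$th and
$(s+1)$st entries interchanged. This is a module over the affine Hecke
algebra. Indeed, it is the polynomial representation induced from the sign
character, restricted to the regular orbit $S_n\xi$, and written in the
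basis of signed delta functions.

We have $\Phi_sv_\bt=(1-qz)v_{\bt'}$. The coefficient is a unit of $O$,
unless the swap turns a forward edge into a backward one. Hence if $w$
takes $\bt$ to $\bs$, then
\begin{equation}\label{Ecoeff}
\Phi_wv_\bt\in O^\times\cdot\prod_{x\in B(\bs)\setminus B(\bt)}
(1-q\xi_{x-1}/\xi_x)\cdot v_\bs.
\end{equation}
Call the edge $x$ \emph{tight} if $\xi_x=q\xi_{x-1}$. The action never
turns a tight edge from forward to backward. We use the following
consequences.
\begin{itemize}
\item If we prescribe the direction of each tight edge, then the
corresponding $v_\bt$ (if any) span an absolutely simple subquotient.
Indeed, their weights are distinct, and they are linked by \eqref{Ecoeff}.

\item A subquotient spanned by some of the $v_\bt$ is an $\HH_K$-module,
provided that $\xi_{t_1}$ is a power of $\omega$ for each of them.

\item Suppose in addition that $\xi_{x+m}=\omega\xi_x$ for all $x$, and
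that the basis is stable under $\bt\mapsto\bt+m$. Then for each
$\alpha\in\Z/\ell$, the subquotient extends to
$\HH_K\rtimes\langle\tau\rangle$ via
\begin{equation}\label{Eext}
\tau v_\bt=\omega^\alpha v_{\bt+m}.
\end{equation}
\end{itemize}
We also use Clifford theory \cite[Appendix]{RR}: distinct extensions of an
absolutely simple $\HH_K$-module to its stabilizer in $\G$ induce to
distinct simple $A_K$-modules.

\subsection{Duality}\label{Sduality}

The anti-involution $*$ of $\HH$ that fixes $T_0,\dots,T_{n-1}$ is the
identity on $\XX$, and commutes with $\G$. As in \cite{Kh}, it extends to
$A$ by inverting the elements of $\G$, and defines a duality $F$ on
finite-dimensional $A_K$-modules. This duality commutes with induction,
and turns the twist by a character into the twist by the inverse
character. In both setups below, the obstruction comes from this inversion
and the next observation.

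\begin{lemma}\label{Lmobius}
Let $c,c'\in\Bbbk^\times$. A projective transformation of $\mathbb
P^1(\Bbbk)$ that sends $c\omega^\alpha$ to $c'\omega^{-\alpha}$ for all
$\alpha\in\Z/\ell$ interchanges $0$ and $\infty$.
\end{lemma}

\begin{proof}
It agrees with $z\mapsto cc'/z$ at $\ell\geq3$ points.
\end{proof}

Finally, we fix orderings $\bi,\bj$ and idempotents $e,f$, with
\[
B(\bi)=E\setminus\{0\},\qquad B(\bj)=E\setminus\{0,m\},\qquad
e=e(\bi),\qquad f=e(\bj).
\]
Both sets are proper and nonempty, since $\ell\geq3$.

\section{The first setup - valuation rings}\label{Sdvr}

In this section, $O$ and $q$ are as in Theorem \ref{Tdvr}, and
$\ell=\gcd(p,n)$. Thus $G=E$.

Let $V$ be a simple $A_K$-module with $\dim eV=\dim fV=1$. Then $fAe$ acts
through a nonzero linear form $fAe\to\Hom_K(eV,fV)\cong K$. Rescale this
form so that its image is $O$, and reduce it to $\Bbbk$. We obtain a point
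\[ P_V\in\mathbb P\bigl((fAe\otimes_O\Bbbk)^*\bigr), \]
which depends only on the kernel $fAe\cap\Ann V$. Define $P'_V$ in the
same way, using $eAf$.

\begin{lemma}\label{Lpoints}
If $A$ is cellular, then there is a projective linear isomorphism that
takes $P_V$ to $P'_V$ for all such $V$.
\end{lemma}

\begin{proof}
The cellular anti-involution $\iota$ preserves simples over $\Bbbk$ and
over $K$. By Lemma \ref{Lidem}, $\iota(e)=aea^{-1}$ and
$\iota(f)=bfb^{-1}$ for some $a,b\in A^\times$. Then $x\mapsto
a^{-1}\iota(x)b$ is an $O$-linear bijection $fAe\to eAf$. It takes
$fAe\cap\Ann V$ onto $eAf\cap\Ann V$, because $\Ann V$ is an
$\iota$-stable ideal.
\end{proof}

\subsection{The modules $V_\alpha$}

Put $\xi_{km+t}=\omega^kq^t$ for $0\leq t<m$. The tight edges are those
outside $E$. For $x\in E$, the factor in \eqref{Ecoeff} is
$\pi:=1-q^m/\omega$, which is neither zero nor a unit. So the $v_\bt$ with
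$B(\bt)\subset E$ span an absolutely simple module, and it is an
$\HH_K$-module by \eqref{Efirst}. Its stabilizer in $\G$ is
$\langle\tau\rangle$. Extend it by \eqref{Eext}, and induce to $A_K$. We
obtain simple modules $V_\alpha$, $\alpha\in\Z/\ell$, with
$eV_\alpha=Kv_\bi$ and $fV_\alpha=Kv_\bj$.

\subsection{The module $U$}

Put $\xi'_x=\omega^{-1}q^{x+m}$ for $-m-1\leq x\leq m-1$, and
$\xi'_x=\xi_x$ for the other $x$. This makes sense because $2m+1\leq n$.
As $q$ is not a root of unity, the tight edges for $\xi'$ are $0$, $-m$,
and the edges outside $E\cup\{-m-1\}$.

Let $U_0$ be the simple subquotient of $M(\xi')$ in which $-m$ is backward
and all other tight edges are forward. By \eqref{Efirst}, each of its
orderings starts with an element of $E\setminus\{0,-m-1\}$, and there
$\xi'$ is a power of $\omega$. So $U_0$ is an $\HH_K$-module.

An ordering $\bt$ with $B(\bt)\subset E$ occurs in $U_0$ if and only if
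$0\notin B(\bt)$ and $-m\in B(\bt)$. Now
\begin{equation}\label{Erot}
B(\bi+km)=E\setminus\{km\},\qquad B(\bj+km)=E\setminus\{km,(k+1)m\}.
\end{equation}
So each of $\bi+km$ and $\bj+km$ occurs exactly when $k=0$ in $\Z/\ell$.
It follows that $U_0$ has trivial stabilizer, and that the induced module
$U$ is simple. Moreover, $eU$ and $fU$ are lines in the summand $U_0$.

\begin{remark}
These are seminormal representations \cite{AK}. The modules $V_\alpha$
come from the multipartition with $\ell$ equally spaced components $(m)$.
For $U$, three consecutive ones are replaced by
$(m-1),(2m,1),\emptyset$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Tdvr}]
By Lemma \ref{Lspan}, $fAe$ and $eAf$ are generated over $\XX$ by,
respectively,
\[
x_k=\psi_{\bj,\bi+km}\tau^k,\qquad x'_k=\psi_{\bi,\bj+km}\tau^k
\qquad(k\in\Z/\ell).
\]
An element of $\XX$ acts on the line $fV$ by a scalar in $O$, whose
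residue does not depend on $V$. The same holds for $eV$. Hence evaluation
on the $x_k$ is injective on the span of the forms representing the points
$P_V$. We use these values as homogeneous coordinates, and likewise for
the $P'_V$.

By \eqref{Ecoeff}, \eqref{Eext} and \eqref{Erot}, there are units
$a_k,a'_k\in O$, independent of $\alpha$, such that in $V_\alpha$,
\begin{align*}
x_kv_\bi&=\omega^{k\alpha}a_k\,v_\bj\cdot
\begin{cases}1&\text{if }k=0,1,\\ \pi&\text{otherwise,}\end{cases}\\
x'_kv_\bj&=\omega^{k\alpha}a'_k\,v_\bi\cdot
\begin{cases}\pi&\text{if }k=0,-1,\\ \pi^2&\text{otherwise.}\end{cases}
\end{align*}
On $U$, the elements $x_k$ and $x'_k$ map $U_0$ into $\tau^kU_0$, so they
act as zero unless $k=0$.

Thus $P_U$ and the $P_{V_\alpha}$ lie on the line with coordinates
$(x_0:x_1)$, while $P'_U$ and the $P'_{V_\alpha}$ lie on the line with
coordinates $(x'_0:x'_{-1})$. For some $c,c'\in\Bbbk^\times$,
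\[
P_U=(1:0),\quad P_{V_\alpha}=(1:c\,\omega^\alpha),\qquad
P'_U=(1:0),\quad P'_{V_\alpha}=(1:c'\omega^{-\alpha}).
\]
By Lemma \ref{Lmobius}, no projective isomorphism takes the first family
to the second. So $A$ is not cellular, by Lemma \ref{Lpoints}, and hence
neither is $\HH^\G$.
\end{proof}

\section{The second setup - fields}\label{Sfield}

Now let $O=K=\Bbbk$, and suppose $\ell<n$, so that $m\geq2$. There is no
generic fibre to supply the points. We recover them instead from the
multiplication in $A/J^3$, where $J$ is the radical of $A$.

\begin{lemma}\label{Lrad}
Given orderings $\bs,\bt$, let $\delta$ be the minimum, over $k\in G$, of
the size of the symmetric difference of $B(\bs)$ and $B(\bt)+k$. Then
$e(\bs)Ae(\bt)\subset J^\delta$. Modulo $J^{\delta+1}$, this space is
spanned by the elements $\psi_{\bs,\bt+k}\tau_k$ for which $k$ attains the
minimum.
\end{lemma}

\begin{proof}
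The radical of $\HH$ generates a nilpotent ideal of $A$, so it lies in
$J$. It contains the maximal ideal of each local ring $e(\bt)\HH
e(\bt)=\XX e(\bt)$. Suppose an adjacent swap $\bt\to\bt'$ reverses an
edge. By \eqref{Ephi} and Lemma \ref{Lspan}, $e(\bt)\HH\psi_{\bt',\bt}$
lies in that maximal ideal. So the left ideal $\HH\psi_{\bt',\bt}$ is
nilpotent, and $\psi_{\bt',\bt}\in J$. Now factor each
$\psi_{\bs,\bt+k}$ into adjacent swaps, and apply Lemma \ref{Lspan}.
\end{proof}

Since $B(\bj)$ is a nonempty subset of $E$, it is contained in $B(\bi)+k$
exactly when $k\in\{0,m\}$. Hence $fAe\subset J$, and the space
$Y=fAe/fJ^2e$ is spanned by
\[ x_0=\psi_{\bj,\bi},\qquad x_1=\psi_{\bj,\bi+m}\tau. \]

Choose three more orderings, with
\[
B(\ba)=E,\qquad B(\bb)=B(\bi)\cup\{m-1\},\qquad
B(\bc)=B(\bj)\cup\{m-1\}.
\]
They exist because $m\geq2$. Put $I=J^3+Ae(\bc)A$.

\begin{definition}
Let $L$ be a simple $A$-module with $eL=0$, and $P(L)$ its projective
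cover. Put $Q(L)=P(L)/IP(L)$. This module is killed by $fJ^2e$. Let
$N(L)\subset Y$ be the subspace of elements that act as zero on $Q(L)$.
\end{definition}

We compute $N(L)$ using $M(\xi)$ for $\xi_x=q^x$. All edges are now tight,
so the action can only shrink the set $B(\bt)$. For a family $\mathcal B$
of subsets of $\Z/n$ that is convex under inclusion, the $v_\bt$ with
$B(\bt)\in\mathcal B$ therefore span a subquotient $M[\mathcal B]$.
Filtering it by $|B(\bt)|$ gives semisimple layers. By \eqref{Efirst}, it
is an $\HH$-module provided that
\begin{equation}\label{Econd}
x\in B\in\mathcal B,\quad x+1\notin B\quad\Longrightarrow\quad x\in E.
\end{equation}

The simple $\HH$-module $M[\{E\}]$ has stabilizer $\langle\tau\rangle$.
Extending by \eqref{Eext} and inducing, we get distinct simple $A$-modules
$L_\alpha$, $\alpha\in\Z/\ell$.

The set $B(\bb)$ has $\ell-1\geq2$ elements in $E$, and one element
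outside $E$. So
\begin{equation}\label{Eb}
B(\bi)\subset B(\bb)+k\quad\text{only for }k=0.
\end{equation}
Indeed, the inclusion forces $k\in E$, and then $B(\bi)=B(\bi)+k$. In
particular, the $\HH$-module $M[\{B(\bb)\}]$ has trivial stabilizer. It
induces to a simple $A$-module $L_\infty$. Since $|B(\bi)|\neq\ell$, the
idempotent $e$ kills $L_\infty$ and each $L_\alpha$.

\begin{prop}\label{Plines}
The elements $x_0,x_1$ form a basis of $Y$, and there is
$c\in\Bbbk^\times$ such that
\[
N(L_\alpha)=\Bbbk(x_1-c\,\omega^\alpha x_0)\quad(\alpha\in\Z/\ell),
\qquad N(L_\infty)=\Bbbk x_0.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} The family of subsets of $E$ with at least $\ell-2$
elements satisfies \eqref{Econd}. Extend its module by \eqref{Eext}, and
induce to get an $A$-module $M_\alpha$. It has three semisimple layers, so
$J^3M_\alpha=0$. No translate of $B(\bc)$ lies in $E$, since $B(\bc)$
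contains $m-1$ and $2m$. Thus $IM_\alpha=0$.

By \eqref{Ecoeff} and Lemma \ref{Lrad}, the two lower layers lie in
$JM_\alpha$. So $M_\alpha$ has top $L_\alpha$, and is a quotient of
$Q(L_\alpha)$. We have $eM_\alpha=\Bbbk v_\bi$ and $fM_\alpha=\Bbbk
v_\bj$. Moreover,
\[ x_0v_\bi=a_0v_\bj,\qquad x_1v_\bi=\omega^\alpha a_1v_\bj, \]
with $a_0,a_1\in\Bbbk^\times$ independent of $\alpha$. Varying $\alpha$
shows that $x_0,x_1$ are independent in $Y$.\medskip

\noindent\textbf{Step 2.} We have $B(\bj)\subset E+k$ only for $k\in E$.
By Lemma \ref{Lrad}, $fAe(\ba)/fJ^3e(\ba)$ has dimension at most $\ell$.
Since $e(\ba)L_\alpha\neq0$ for all $\alpha$, the module
$\bigoplus_\alpha P(L_\alpha)$ is a summand of $Ae(\ba)$. Hence
$\sum_\alpha\dim fQ(L_\alpha)\leq\ell$.

Each of the $\ell$ surjections $fQ(L_\alpha)\to fM_\alpha$ is therefore
bijective. So an element of $Y$ kills $Q(L_\alpha)$ if and only if it
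kills $M_\alpha$. This gives $N(L_\alpha)$, with $c=a_1/a_0$.\medskip

\noindent\textbf{Step 3.} By \eqref{Eb} and Lemma \ref{Lrad},
$eAe(\bb)\subset\Bbbk\psi_{\bi,\bb}+J^2$. Applying Lemma \ref{Lspan}(2)
twice gives
\[ x_0\psi_{\bi,\bb}\in\XX\,\psi_{\bj,\bc}\psi_{\bc,\bb}\subset I. \]
Hence $x_0Ae(\bb)\subset I$. As $P(L_\infty)$ is a summand of $Ae(\bb)$,
it follows that $x_0\in N(L_\infty)$.\medskip

\noindent\textbf{Step 4.} Put $B_0=E\setminus\{0,-m\}=B(\bj-m)$. The sets
between $B_0$ and $B(\bb)$ are
\[ B(\bb),\qquad B(\bi),\qquad B_0\cup\{m-1\},\qquad B_0. \]
All four contain $m$, so this family satisfies \eqref{Econd}. Let
$M_\infty$ be the induced $A$-module. As in Step 1, it has top $L_\infty$
and is killed by $J^3$.

The set $B(\bc)$ has the same size as the two middle sets, but it is a
translate of neither. Indeed, the largest gap between cyclically
consecutive elements is $2m-1$ for $B(\bc)$, whereas it is $2m$ for
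$B(\bi)$, and $3m-1$ for $B_0\cup\{m-1\}$. So $e(\bc)M_\infty=0$, and
$M_\infty$ is a quotient of $Q(L_\infty)$. Finally,
$x_1v_\bi=\tau\psi_{\bj-m,\bi}v_\bi\neq0$ in $M_\infty$, by
\eqref{Ecoeff}. Thus $x_1\notin N(L_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfield}]
The rings $e(\ba)\HH e(\ba)$ and $e(\bb)\HH e(\bb)$ are local, and $*$
fixes both idempotents. Hence the simple $\HH$-modules $M[\{E\}]$ and
$M[\{B(\bb)\}]$ are self-dual. By \S\ref{Sduality}, there is
$\alpha_0\in\Z/\ell$ such that
\[
F(L_\infty)\cong L_\infty,\qquad F(L_\alpha)\cong L_{\alpha_0-\alpha}.
\]

Suppose $A$ has an anti-automorphism $\iota$ that preserves simples. Then
$\varphi=\iota\circ*$ is an automorphism, which takes $\Ann L$ to $\Ann
F(L)$ for each simple $L$. By Lemma \ref{Lidem}, it takes each $e(\bt)$ to
a conjugate. So it preserves $I$. Since $e$ and $f$ are orthogonal, we may
compose $\varphi$ with an inner automorphism so that it fixes both.

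Now $\varphi$ acts linearly on $Y$, and takes $N(L)$ to $N(F(L))$. Label
the line $\Bbbk(x_1-zx_0)$ by $z$, and $\Bbbk x_0$ by $\infty$. By
Proposition \ref{Plines}, $\varphi$ fixes $\infty$ and sends
$c\,\omega^\alpha$ to $c\,\omega^{\alpha_0}\omega^{-\alpha}$. This
contradicts Lemma \ref{Lmobius}.
\end{proof}

\section{The Category $\calo$ and local cell chains}\label{SO}

We now drop Standing Assumption \ref{St}. In this section, $W$ is an
involutory reflection group, and $O$ is $\C$ or $\C[[h]]$. A bar denotes
reduction to $\C$.

Choose a basis $y_i$ of $\mathfrak h$ that is orthonormal for a symmetric
contravariant form, so that $w^T$ is the transposed matrix. Let $x_i$ be
the dual basis. The rational Cherednik algebra $\mathbf H$ is generated by
$W$, $O[x]$ and $O[y]$, with the usual action of $W$ and the relations
\[ [y_i,x_j]=\delta_{ij}-\sum_sc_s\,(1-s)_{ji}\,s. \]
Here $s$ runs over the reflections, and $c$ is an $O$-valued class
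function. There is a triangular decomposition $\mathbf H=O[x]\otimes
OW\otimes O[y]$, and a standard module $\Delta(\lambda)=O[x]\otimes\lambda$
for each $\lambda\in\Irr W$.

We use the following results from \cite[\S\S2,3,5]{GGOR} and
\cite[Theorems 5.2 and 5.3]{Rou}. They are stated in the linear
coordinates $k_{H,j}$ of \cite{GGOR} on the parameter space, with
$k_{H,0}=0$.
\begin{enumerate}
\item[(O1)] The Euler element is $\sum_ix_iy_i$ plus a central element of
$OW$. It acts on the degree $a$ part of $\Delta(\lambda)$ by
$\theta_\lambda+a$, where $\theta_\lambda$ is a rational linear form in
the $k_{H,j}$. The Category $\calo$ is a highest weight category over $O$,
with standard objects $\Delta(\lambda)$. Here $\mu<\lambda$ if
$\bar\theta_\mu-\bar\theta_\lambda$ is a positive integer.

\item[(O2)] There is a projective object $P\in\calo$ with
$\End(P)^{op}\cong\HH_O(W)$. For a suitable indexing, the parameters are
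$q_{H,j}=e^{2\pi i(j/e_H+k_{H,j})}$. The module $\Hom(P,\Delta(\lambda))$
is the monodromy representation of the Knizhnik--Zamolodchikov connection
of $\lambda$.

\item[(O3)] $\bar P$ is a tilting module \cite[Proposition 5.21]{GGOR}.
\end{enumerate}

Since $s^T$ is conjugate to $s$, the assignment $x_i\leftrightarrow y_i$,
$w\mapsto w^T$ defines an anti-involution $a\mapsto a^T$ of $\mathbf H$.
It fixes the Euler element. It turns a left module $M$ into a right module
$M^T$, and the contravariant forms on $M$ make up
\[ \Bil(M)=\Hom_O(M^T\otimes_{\mathbf H}M,O). \]
Over $\C$, the restricted dual gives a duality $F$ on $\calo$, with
$\Bil(M)=\Hom(M,FM)$. This duality fixes each simple object, because $W$
is involutory.

The next result adapts the arguments of \cite{AST,BT} to the ring $O$.

\begin{prop}\label{Plocal}
List $\Irr W$ as $\lambda_1,\dots,\lambda_N$, so that
$\lambda_i<\lambda_j$ implies $i<j$. Then $\HH_O(W)$ has a cell chain with
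cell modules $C_1,\dots,C_N$, and with the following property. If
$\Hom(\Delta(\lambda),\Delta(\mu))=0$ for all $\lambda\neq\mu$, then
$\Hom(P,\Delta(\lambda_i))$ embeds in $C_i$ for each $i$.
\end{prop}

\begin{proof}
\textbf{Step 1.} By the triangular decomposition,
\[
\Tor^{\mathbf H}_a(\Delta(\mu)^T,\Delta(\lambda))=
\Tor_a^{O[x]\rtimes W}(O\otimes\mu^T,O[x]\otimes\lambda).
\]
The second argument on the right is projective. So this group is zero,
unless $a=0$ and $\lambda=\mu$. In that case it is $O$, and the flip acts
trivially on it, because the form on $\lambda$ is symmetric. Hence on
modules with standard filtrations, $M^T\otimes_{\mathbf H}M'$ is exact in
each variable, and is free of finite rank over $O$.

Being projective, $P$ has a filtration $P=P_0\supset\dots\supset P_N=0$
with $P_{i-1}/P_i=\Delta(\lambda_i)\otimes M_i$, for free $O$-modules
$M_i$. Since $\Hom(P_i,P/P_i)=0$, the algebra $\End(P)$ preserves this
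filtration and acts on each $M_i$. So $C_i=\Hom_O(M_i,O)$ is an
$\HH_O(W)$-module. By the Tor computation, the submodules
$P_i^T\otimes_{\mathbf H}P_i$ filter $P^T\otimes_{\mathbf H}P$, with
layers $M_i\otimes M_i$. Dually, $\Bil(P)$ has an increasing filtration
with layers $C_i\otimes C_i$. It is compatible with the flip, and with the
action of $\End(P)$ on either argument.\medskip

\noindent\textbf{Step 2.} We claim that $\bar P$ has a nondegenerate
symmetric contravariant form. By (O3), it is enough to treat an
indecomposable tilting module $T(\lambda)$. As $F$ fixes the simple
objects, $FT(\lambda)\cong T(\lambda)$. So there is a nondegenerate form.
Since $\End T(\lambda)$ is local, its symmetric part or its antisymmetric
part is nondegenerate.

The lowest Euler eigenspace of $T(\lambda)$ is $\lambda$. It is orthogonal
to all other generalized eigenspaces, and all contravariant forms on it
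are symmetric. So the antisymmetric part is degenerate, which proves the
claim.\medskip

\noindent\textbf{Step 3.} Lift this form to $P$ and symmetrize it, to get
$\beta\in\Bil(P)$. The map
\[ \End(P)\to\Bil(P),\qquad g\mapsto\beta(g\,\cdot,\cdot) \]
is a map of finite free $O$-modules. Its reduction is the corresponding
map for $\bar P$, which is bijective. So it is bijective too. It turns the
flip into the adjoint with respect to $\beta$, which is an
anti-involution. The filtration in Step 1 is now a cell chain.

Under the additional hypothesis, a map $P\to\Delta(\lambda_i)$ kills
$P_i$, and is determined by its restriction to $P_{i-1}/P_i$. This gives
the embedding into $C_i$.
\end{proof}

\section{Gluing cell chains}\label{Sglue}

Let $R=\C[v^{\pm1}]$ and $K=\C(v)$. A subscript $x\in\C^\times$ denotes
completion at $v=x$. Let $A$ be an $R$-algebra with $A_K$ split
semisimple. A cell chain of $A_x$ lists the simple $A_K$-modules in some
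order.

\begin{prop}\label{Pglue}
Suppose each $A_x$ has a cell chain, and all these chains list the simple
$A_K$-modules in the same order. Then $A$ is cellular.
\end{prop}

\begin{proof}
Let $V_1,\dots,V_N$ be the simple modules in this order, and $d_i=\dim
V_i$. Choosing bases of $A$-stable lattices embeds $A$ in
$\Omega=\prod_iM_{d_i}(R)$. The set $\Sigma=\{x:A_x\neq\Omega_x\}$ is
finite. Fix $a\geq1$ with $(v-x)^a\Omega_x\subset A_x$ for all
$x\in\Sigma$.\medskip

\noindent\textbf{Step 1: the anti-involution.} For $x\in\Sigma$, the given
anti-involution $\iota_x$ preserves each factor $M_{d_i}(K_x)$. Its fixed
space there has dimension $\binom{d_i+1}2$. So it acts by $y\mapsto
S_{i,x}^{-1}y^TS_{i,x}$, for an invertible symmetric matrix $S_{i,x}$
that we are free to rescale.

Symmetric matrices over $K_x$ can be diagonalized by $GL_{d_i}(R_x)$, and
units of $R_x$ have roots of all orders. We can therefore write
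\[ S_{i,x}=g_{i,x}^TD_i\,g_{i,x},\qquad g_{i,x}\in GL_{d_i}(R_x). \]
Here $D_i$ is a diagonal matrix that does not depend on $x$, with entries
of the form $\prod_{x\in\Sigma}(v-x)^{n_x}$. After rescaling $S_{i,x}$ by
a unit, we may assume that $\det g_{i,x}=1$.

Over $\prod_{x\in\Sigma}R/(v-x)^a$, the special linear group is generated
by elementary matrices. So there is $g_i\in SL_{d_i}(R)$ with $g_i\equiv
g_{i,x}$ modulo $(v-x)^a$, for all $x\in\Sigma$. Put $S_i=g_i^TD_ig_i$,
and define $\iota$ on the $i$th factor of $A_K$ by $y\mapsto
S_i^{-1}y^TS_i$.

If $x\notin\Sigma$, then each $S_i$ is invertible over $R_x$, so $\iota$
preserves $A_x=\Omega_x$. If $x\in\Sigma$, then $b=(g_{i,x}^{-1}g_i)_i$
lies in $1+(v-x)^a\Omega_x\subset A_x^\times$, and
\[ \iota(y)=b^{-1}\iota_x(byb^{-1})\,b. \]
So $\iota$ preserves $A_x$, and the given ideals form a cell chain for
$\iota$ as well. As $\iota$ preserves every completion, it preserves
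$A$.\medskip

\noindent\textbf{Step 2: the layers.} Let $J_i$ be the intersection of $A$
with the first $i$ factors of $A_K$. This ideal is $\iota$-stable. Its
completions are the local cell ideals, since those are saturated.

Identify $V_i\otimes V_i$ with $M_{d_i}(K)$ via $u\otimes w\mapsto
uw^TS_i$. Then $\iota$ is the flip, and $J_i/J_{i-1}$ is a lattice in
$V_i\otimes V_i$. For $x\in\Sigma$, embed the local cell module as a
lattice $C_x\subset V_i\otimes K_x$. Bimodule automorphisms of a matrix
algebra are scalars, so
\[ (J_i/J_{i-1})_x=c_x\cdot C_x\otimes C_x \]
for some $c_x\in K_x^\times$. For $x\notin\Sigma$, the same holds with
$C_x=R_x^{d_i}$ and $c_x=1$.

Since $R$ is a principal ideal domain, there is a free lattice $C\subset
V_i$ with completions $C_x$, and an element $c\in K^\times$ with the same
valuations as the $c_x$. Then $C$ is $A$-stable, and $J_i/J_{i-1}=c\cdot
C\otimes C$. So the $J_i$ form a cell chain.
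\end{proof}

\section{Cellularity: combining the setups}\label{Sfinal}

\begin{proof}[Proof of Theorem \ref{Tpositive}]
After rescaling, any complex parameters are of the form in (O2). So the
second assertion is Proposition \ref{Plocal} for $O=\C$.

Now let $A$ be a split cyclotomic Hecke algebra, rescaled so that
$m_{H,0}=0$. Put $v=e^{2\pi it}$ and $k_{H,j}=t\,m_{H,j}$. By (O1),
$\theta_\lambda=t\kappa_\lambda$ with $\kappa_\lambda\in\mathbb Q$. List
$\Irr W$ once and for all so that
$\kappa_{\lambda_1}\geq\dots\geq\kappa_{\lambda_N}$.

The monodromy matrices in (O2) are entire functions of $t$. At $t=0$ they
give the distinct irreducible representations of $W$. Hence over the field
of meromorphic functions of $t$, they give $N$ distinct absolutely simple
modules. Since $K$ is a splitting field, these come from the simple
$A_K$-modules. This labels the latter as $V_1,\dots,V_N$.

Given $x\in\C^\times$, choose $t_0$ with $e^{2\pi it_0}=x$ and
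$\operatorname{Re}t_0>0$. Putting $t=t_0+h$ identifies $R_x$ with
$\C[[h]]$. If $\mu<\lambda$, then $t_0(\kappa_\mu-\kappa_\lambda)$ is a
positive integer, so $\kappa_\mu>\kappa_\lambda$. Thus our list is
admissible in Proposition \ref{Plocal}.

Moreover, $\theta_\mu-\theta_\lambda=(t_0+h)(\kappa_\mu-\kappa_\lambda)$
is never a nonzero integer. By (O1), there are no nonzero maps between
distinct standard modules. So $A_x$ has a cell chain whose $i$th cell
module becomes $V_i\otimes K_x$ over $K_x$. This holds for every $x$, and
Proposition \ref{Pglue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
(1) implies (2), by Theorem \ref{Tpositive} and \S\ref{Sexamples}. Next,
(2) implies (3), because split cyclotomic algebras with $q\neq1$ exist.

Assume (3), with $q=v^a$ and $a\neq0$. Choose $x\in\C^\times$ such that
$x^a$ has order $n$. Units of $O=R_x$ have $p$th roots, so the completed
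Hecke algebra is of the form $\HH^\G$. It is cellular, by base change. The
element $q\in O$ is not a root of unity, and its residue has order $n$. So
$\gcd(p,n)\leq2$, by Theorem \ref{Tdvr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cduality}]
Statement (O2) holds for every $W$, and $\calo$ is the module category of
a finite-dimensional algebra. Suppose a duality fixes the simple objects.
Its composite with the inverse Nakayama functor is an anti-equivalence of
the category of projectives, which fixes every indecomposable object. This
gives an anti-automorphism of $\End(P)$ that preserves simples, contrary
to Theorem \ref{Tfield}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pexample}]
The first part is Theorem \ref{Tmain} for $r=p=n=3$. The second is Theorem
\ref{Tfield} for $r=p=\ell=3$ and $n=6$.
\end{proof}

\end{document}
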